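\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thrm]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[B\'ezout's inequality for coarse zeros]{B\'ezout's inequality for coarse zeros of holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a B\'ezout inequality for entire maps $f:\C^d\to\C^d$. Away from a thin boundary layer, the coarse count of zeros of $f$ in a ball is at most the product of the effective degrees of the components of $f$. The constant is $1$, and the classical theorem is a limiting case. On average over the center of the ball, the B\'ezout exponent $d$ holds with the boundary layer included and in all homological degrees. The exponents known before were $2d-1$ for components and $2d$ for higher homology. For a fixed ball and $d\geq 3$, we show that the exponent cannot be lowered to $d$. This answers a question of Buhovsky, I.~Polterovich, L.~Polterovich, Shelukhin and Stojisavljevi\'c in these dimensions.
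\end{abstract}

\maketitle

\section{Introduction}

\subsection{The results}

We write $B_r(c)$ for the closed Euclidean ball with center $c$ and radius $r$, and set $B_r=B_r(0)$. For a holomorphic map $f:\C^d\to\C^m$, let $\mu(f,r)=\max_{B_r}|f|$. Given $\delta>0$ and $0\leq\rho\leq r$, let $\zeta(f,\rho,r,\delta)$ be the number of connected components of
$$\{|f|\leq\delta\}\cap B_r$$
which meet $f^{-1}(0)\cap B_\rho$. The number $\zeta(f,r,\delta)=\zeta(f,r,r,\delta)$ is the \textit{coarse count of zeros} studied in \cite{BPPSS}. For a fixed $a>1$ we put
$$L=\log\frac{\mu(f,ar)}{\delta},$$
and we assume that $L>1$ whenever this notation is used.

The quantity $L$ is a substitute for the degree. B\'ezout's theorem therefore suggests that a map $f:\C^d\to\C^d$ has $O(L^d)$ coarse zeros, which is the order attained by $(e^{z_1}+1,\ldots,e^{z_d}+1)$. The bound proved in \cite{BPPSS} is $O(L^{2d-1})$, and \cite[Remark 1.3]{BPPSS} asks whether the exponent can be improved, possibly to $d$. We give two positive results and a counterexample. The first result is an inequality with no unspecified constants.

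\begin{thrm}\label{Thm:Bezout}
Let $f=(f_1,\ldots,f_d):\C^d\to\C^d$ be holomorphic, $\delta>0$ and $0\leq\rho<r<R$. Then
\begin{equation}\label{eq:Bezout}
\zeta(f,\rho,r,\delta)\leq\prod_{i=1}^d\max\left\{\frac{\log\big(\sqrt d\,\mu(f_i,R)/\delta\big)}{\log(R/r)},\ \frac{r+\rho}{r-\rho}\right\}.
\end{equation}
In particular, there is a constant $C=C(a,d)$ such that
\begin{equation}\label{eq:layer}
\zeta\big(f,(1-1/L)r,r,\delta\big)\leq CL^d.
\end{equation}
\end{thrm}

The first entry of the maximum is an effective degree of $f_i$. It has the form familiar from Jensen's formula. No transversality is assumed, and the zeros need not be isolated.

\begin{rem}\label{rem:classical}
Inequality (\ref{eq:Bezout}) contains the classical theorem, so its constant cannot be improved. Let $f_i$ be polynomials of degrees $k_i\geq1$, and take finitely many points of $B_\rho$ from distinct connected components of $f^{-1}(0)$. Given $r>\rho$, they lie in distinct components of $\{|f|\leq\delta\}\cap B_r$ for small $\delta$. Letting $R\to\infty$ and then $r\to\infty$, we see that $f^{-1}(0)$ has at most $k_1\cdots k_d$ connected components.
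\end{rem}

The same method applies to intersections of analytic sets. For a closed analytic set $X\subset\C^N$ of pure dimension $k$, let
$$\deg(X,r)=\frac{\vol_{2k}(X\cap B_r)}{\pi^kr^{2k}/k!},$$
and let $X_\delta$ denote the closed $\delta$-neighborhood of $X$.

\begin{cor}\label{Coro:Sets}
Let $X,Y\subset\C^d$ be closed analytic sets of pure complementary dimensions, and let $0<\delta\leq r$. The number of connected components of $X_\delta\cap Y_\delta\cap B_{3r}$ which meet $X\cap Y\cap B_r$ is at most
$$\deg(X,9r)\,\deg(Y,9r)\,\big(3+\log(\sqrt d\,r/\delta)\big)^d.$$
\end{cor}

Our second result keeps the boundary layer and counts homology classes of all degrees. Fix a field of coefficients. For a closed ball $B$, let $\beta(f,B,\delta)$ be the rank of the map on total singular homology
$$H_*\big(\{|f|\leq\delta/2\}\cap B\big)\to H_*\big(\{|f|\leq\delta\}\cap B\big).$$
Looking at degree zero, we get $\zeta(f,r,\delta)\leq\beta(f,B_r,\delta)$.

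\begin{thrm}\label{Thm:Average}
Let $a>1$ and $0<\varepsilon<a-1$. There is a constant $C=C(a,\varepsilon,d,m)$ such that for every holomorphic $f:\C^d\to\C^m$ and all $r,\delta>0$ with $L>1$,
$$\frac{1}{\vol(B_{\varepsilon r})}\int_{B_{\varepsilon r}}\beta\big(f,B_r(c),\delta\big)\,dc\leq CL^d.$$
\end{thrm}

The integral is understood as an upper integral. Thus the B\'ezout exponent is valid for most balls of a given radius. If $\varepsilon<1$, each of these balls lies between $B_{(1-\varepsilon)r}$ and $B_{(1+\varepsilon)r}$. Hence the map
$$H_*\big(\{|f|\leq\delta/2\}\cap B_{(1-\varepsilon)r}\big)\to H_*\big(\{|f|\leq\delta\}\cap B_{(1+\varepsilon)r}\big)$$
always has rank at most $CL^d$.

In view of these theorems, one might expect that $\zeta(f,r,\delta)\leq CL^d$ for every $r$. This is false.

\begin{thrm}\label{Thm:Example}
Let $d\geq3$, $q=\lfloor d/3\rfloor$ and $\alpha>0$. There exist a holomorphic map $f:\C^d\to\C^d$ with $\log\mu(f,r)=O(r^\alpha)$, a sequence $R_k\to\infty$ and a constant $c>0$ such that for all $k$
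$$\zeta(f,R_k,1)\geq c\,R_k^{\alpha(d+q/2)}.$$
In particular, for every $a>1$ there is $c'>0$ such that $\zeta(f,R_k,1)\geq c'L^{d+q/2}$ for all large $k$, where $L=\log\mu(f,aR_k)$.
\end{thrm}

\begin{rem}
We do not determine the best exponent for a fixed ball. For $d\geq3$ it lies between $d+\frac12\lfloor d/3\rfloor$ and $2d-1$, and for $d=2$ it lies between $2$ and $3$. By (\ref{eq:layer}), any excess over the B\'ezout order comes from zeros within distance $r/L$ of the boundary sphere.
\end{rem}

\subsection{Context}

The transcendental B\'ezout problem asks for a bound on the intersection of analytic sets in terms of their growth, see \cite{Griffiths}. Cornalba and Shiffman \cite{CS} showed that no such bound exists: an entire map of $\C^2$ of order zero can have any number of isolated zeros in large balls. Stojisavljevi\'c \cite{Sto} found the same phenomenon for harmonic maps of the plane. Estimates for the genuine count do hold on average, for most values of the map, or under lower bounds on the Jacobian, see \cite{Stoll,Carlson,Gruman,LT}.

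The coarse count comes from topological persistence \cite{BPPPSS}. It gives estimates for every individual map, and the closest earlier result is the following.

\begin{thrm}[\cite{BPPSS}]\label{Thm:Known}
Let $a>1$. There is $C=C(a,d)$ such that for every holomorphic $f:\C^d\to\C^m$ with $m\leq d$, and all $r,\delta>0$ with $L>1$:
\begin{itemize}
\item[1)] $\zeta(f,r,\delta)\leq CL^{2d-1}$;
\item[2)] the map $H_j(f^{-1}(0)\cap B_r)\to H_j(\{|f|\leq\delta\}\cap B_r)$ has rank at most $CL^{2d}$ for each $j$;
\item[3)] if $m=d$, the components of $\{|f|\leq\delta\}\cap B_r$ which are disjoint from $\partial B_r$ contain at most $CL^d$ zeros in total.
\end{itemize}
\end{thrm}

Parts 1) and 2) rest on Taylor approximation and real algebraic geometry in $\R^{2d}$, which accounts for the doubled exponent. Part 3) uses Rouch\'e's theorem. It says nothing about components reaching the boundary, and these are the typical ones in the Cornalba--Shiffman example. Theorem \ref{Thm:Bezout} covers both kinds of components. Corollary \ref{Coro:Sets} is a coarse form of the original problem for analytic sets.

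We use three sets of ideas. Bounding intersection numbers by Monge--Amp\`ere masses is classical, see \cite{CLN,BT,Demailly,Rash}. What we add is that a component of the sublevel set carries mass at least $1$ even when it reaches the boundary. Theorem \ref{Thm:Average} follows the Chern--Lashof principle \cite{CL} of averaging the number of critical points over a family of Morse functions. Theorem \ref{Thm:Example} exploits the fact that a harmonic map of the plane can have quadratically many zeros in terms of its degree, as in \cite{Wil} and in the harmonic example of \cite{BPPSS}. As in \cite{CS,Sto}, we place a very small oscillation on a degenerate intersection. Multiplying a local configuration by a monomial covering is also a known device, used for instance for limit cycles in \cite{ChL}.

\section{Proof of Theorem \ref{Thm:Bezout}}

\subsection{Sketch of the proof}

Normalize $r=1$, and consider the set $K$ of points of $B_1$ where all $|f_i|\leq1$. Let $D_i$ be slightly larger than the $i$-th factor in (\ref{eq:Bezout}). The functions
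$$u_i=\max\{\log|f_i|,\ D_i\log^+|z|\}$$
are equal to $D_i\log|z|$ near $\partial B_R$. Their mixed Monge--Amp\`ere measure therefore has total mass $D_1\cdots D_d$.

Let $w\in B_\rho$ be a zero of $f$. Inside $B_1$ we replace $D_i\log^+|z|$, which vanishes there, by the Green function of the ball with pole at $w$. The condition $D_i>(1+\rho)/(1-\rho)$ makes the new functions plurisubharmonic across the sphere. The new measure has an atom of mass $1$ at $w$. Since $\log|f_i|$ is pluriharmonic where $|f_i|>1$, the replacement moves mass only within $K$, and never between separate pieces of $K$. So the piece containing $w$ had mass at least $1$ to begin with.

\subsection{A detailed proof}

We work on an analytic set, which also gives Corollary \ref{Coro:Sets}.

\begin{prop}\label{prop:main}
Let $X\subset\C^N$ be a closed analytic set of pure dimension $k\geq1$. Let $f_1,\ldots,f_k$ be entire functions on $\C^N$ and $0\leq\rho<r<R$. Put
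$$K=\{z\in X\cap B_r:\ |f_i(z)|\leq1\text{ for all }i\}.$$
The number of connected components of $K$ which contain a common zero of $f_1,\ldots,f_k$ lying in $B_\rho$ is at most
$$\deg(X,R)\prod_{i=1}^k\max\left\{\frac{\log\mu(f_i,R)}{\log(R/r)},\ \frac{r+\rho}{r-\rho}\right\}.$$
\end{prop}

We recall the facts we need from \cite[Chapter III, \S\S3, 5]{Demailly}. Let $dd^c=\frac{i}{\pi}\partial\bar\partial$, and let $[X]$ be the current of integration on $X$. For a continuous plurisubharmonic (psh) function $\varphi$ and a closed positive current $T$, the current $dd^c\varphi\wedge T=dd^c(\varphi T)$ is closed and positive. Iterated products of this kind are local and symmetric in the functions. For a $k$-tuple $u=(u_1,\ldots,u_k)$ of continuous psh functions, we obtain a positive measure
$$\MA(u)=dd^cu_1\wedge\ldots\wedge dd^cu_k\wedge[X].$$
For two such tuples $u$ and $v$, a telescoping sum gives $\MA(u)-\MA(v)=dd^cS$, where
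\begin{equation}\label{eq:S}
S=\sum_{i=1}^k(u_i-v_i)\bigwedge_{l<i}dd^cv_l\wedge\bigwedge_{l>i}dd^cu_l\wedge[X].
\end{equation}
Consequently,
\begin{equation}\label{eq:Stokes}
\int\chi\,\MA(u)=\int\chi\,\MA(v)
\end{equation}
for every test function $\chi$ which is locally constant near the support of $S$. Finally, Lelong's formula states that for $0<\tau<t$,
\begin{equation}\label{eq:Lelong}
\int_{|z-w|<t}\big(dd^c\log\max\{|z-w|,\tau\}\big)^k\wedge[X]=\deg(X-w,t).
\end{equation}
The right-hand side is nondecreasing in $t$, and it is at least $1$ if $w\in X$.

The next lemma provides the Green function used in the replacement.

\begin{lem}\label{lem:Green}
Let $|w|\leq\rho<1$ and $D>\frac{1+\rho}{1-\rho}$. There is a psh function $g$ on $\C^N$, continuous away from $w$, such that $g\leq0$ on $B_1$, $g=D\log|z|$ for $|z|\geq1$, and $g=\log|z-w|+O(1)$ near $w$.
\end{lem}

\begin{proof}
Let $\phi$ be the standard automorphism of the unit ball which exchanges $w$ and $0$. Set $g=\log|\phi|$ for $|z|<1$ and $g=D\log|z|$ for $|z|\geq1$. Only plurisubharmonicity along the unit sphere needs to be checked. By \cite[Theorem 2.2.2]{Rudin}, for $|z|<1$ we have
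$$1-|\phi(z)|^2=\frac{(1-|w|^2)(1-|z|^2)}{|1-\sum_jz_j\bar w_j|^2}\leq\frac{1+\rho}{1-\rho}\,(1-|z|^2).$$
On the other hand, $1-|z|^{2D}=(D+o(1))(1-|z|^2)$ as $|z|\to1$. Hence $g\geq D\log|z|$ near the sphere, with equality on it. So the sub-mean value inequality on small complex discs holds at the points of the sphere as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
After rescaling we have $r=1$. Let $D_i$ be any number strictly larger than the $i$-th maximum in the statement. Let $\psi_i=\log|f_i|$ on $B_R$ and $\psi_i=-\infty$ outside $B_R$, and set
$$u_i=\max\{\psi_i,\ D_i\log^+|z|\}.$$
Since $\log\mu(f_i,R)<D_i\log R$, we have $u_i=D_i\log^+|z|$ outside a compact subset of $\{|z|<R\}$. Thus $u_i$ is continuous and psh on $\C^N$. By (\ref{eq:Stokes}) and (\ref{eq:Lelong}),
\begin{equation}\label{eq:total}
\int_{|z|<R}\MA(u)=\deg(X,R)\,D_1\cdots D_k.
\end{equation}

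Let $w_1,\ldots,w_J\in B_\rho$ be common zeros lying in distinct components of $K$. In a compact Hausdorff space, distinct components are separated by sets which are both open and closed. We can therefore partition $K$ into compact sets $K_1,\ldots,K_J$ with $w_j\in K_j$. Choose smooth functions $0\leq\chi_j\leq1$ with disjoint compact supports in $\{|z|<R\}$, such that $\chi_j=1$ near $K_j$. Each $\chi_j$ is locally constant near $K$. We claim that for every $j$
\begin{equation}\label{eq:one}
\int\chi_j\,\MA(u)\geq1.
\end{equation}
By (\ref{eq:total}), this gives $J\leq\deg(X,R)D_1\cdots D_k$, and the proposition follows by letting each $D_i$ decrease to the corresponding maximum.

To prove (\ref{eq:one}), fix $j$ and write $w=w_j$. Let $g_i$ be given by Lemma \ref{lem:Green} with $D=D_i$, and let $\tilde v_i=\max\{\psi_i,g_i\}$. This function is psh on $\C^N$ and continuous away from $w$. Since $f_i(w)=0$, it satisfies $\tilde v_i\leq\log|z-w|+O(1)$ near $w$.

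We truncate the pole as follows. Fix $\theta\in(0,1)$. Choose $t>0$ such that $B_t(w)\subset\{|z|<1\}$, and such that $\chi_j=1$ and all $|f_i|<1$ on $B_t(w)$. Choose $A$ so large that $\theta\log t-A<\tilde v_i$ on $\partial B_t(w)$ for all $i$. As $\theta<1$, there is $\tau\in(0,t/2)$ such that $\tilde v_i<\theta\log|z-w|-A$ for $0<|z-w|\leq2\tau$ and all $i$. Put
$$h=\theta\log\max\{|z-w|,\tau\}-A.$$
Let $v_i=\max\{\tilde v_i,h\}$ on $B_t(w)$ and $v_i=\tilde v_i$ elsewhere. The functions $v_i$ are continuous and psh, and all of them equal $h$ on $B_{2\tau}(w)$. By (\ref{eq:Lelong}),
\begin{equation}\label{eq:atom}
\int\chi_j\,\MA(v)\geq\theta^k.
\end{equation}

It remains to locate the support of the current $S$ in (\ref{eq:S}). Let $A_i=\{|f_i|\leq1\}\cap B_1$, and note that $B_t(w)\subset A_i$. Outside $B_1$ we have $g_i=D_i\log^+|z|$, and so $u_i=v_i$ there. Near any point of $B_1\setminus A_i$ we have $u_i=v_i=\log|f_i|$, and this function is pluriharmonic there. It follows that the $i$-th term of $S$ is supported in $A_i\subset B_1$. For $l\neq i$, this term also vanishes near every point of $B_1\setminus A_l$, because it contains the factor $dd^cu_l$ or $dd^cv_l$. Hence $S$ is supported in $X\cap A_1\cap\ldots\cap A_k=K$.

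We may therefore apply (\ref{eq:Stokes}) with $\chi=\chi_j$. Together with (\ref{eq:atom}), it gives $\int\chi_j\MA(u)\geq\theta^k$. Letting $\theta\to1$ proves (\ref{eq:one}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Bezout}]
Apply Proposition \ref{prop:main} to $X=\C^d$ and the functions $\sqrt d\,f_i/\delta$. Here $\deg(X,R)=1$ and
$$f^{-1}(0)\cap B_r\subset K\subset\{|f|\leq\delta\}\cap B_r.$$
Zeros in distinct components of the last set lie in distinct components of $K$, which proves (\ref{eq:Bezout}). For (\ref{eq:layer}), take $R=ar$ and $\rho=(1-1/L)r$, so that $(r+\rho)/(r-\rho)\leq2L$.
\end{proof}

\section{Proof of Corollary \ref{Coro:Sets}}

Let $k=\dim X$. By monotonicity of $\deg(Y,t)$, for $t\leq R$ we have
$$\vol(Y\cap B_t)\leq\deg(Y,R)\vol(\C^{d-k}\cap B_t),$$
and similarly for $X$. Applying Fubini's theorem twice, we get
$$\deg(X\times Y,R)\leq\deg(X,R)\deg(Y,R).$$

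Apply Proposition \ref{prop:main} to the $d$-dimensional set $X\times Y\subset\C^{2d}$, the functions $f_i(x,y)=\sqrt d\,(x_i-y_i)/\delta$, and the radii $\sqrt2\,r<3r<9r$. We have $\mu(f_i,9r)=9\sqrt{2d}\,r/\delta$. Since $\log(9\sqrt2)<3$, $\log3>1$ and $(3+\sqrt2)/(3-\sqrt2)<3$, each factor is at most $3+\log(\sqrt d\,r/\delta)$.

Every $z\in X\cap Y\cap B_r$ gives a common zero $(z,z)\in B_{\sqrt2r}$. The projection $(x,y)\mapsto x$ maps $K$ into $X_\delta\cap Y_\delta\cap B_{3r}$. So points $z$ in distinct components of the latter set give points $(z,z)$ in distinct components of $K$. This proves the corollary. \qed

\section{Proof of Theorem \ref{Thm:Average}}

\subsection{Sketch of the proof}

We replace $f$ by a Taylor polynomial $p$ of degree $k=O(L)$, and bound $\beta$ by the number of critical points of a random perturbation of $|p|^2$ on the ball $B_r(c)$. For a single choice of parameters, real B\'ezout estimates give only $O(k^{2d})$ critical points. The average number, however, is the integral of a Jacobian over the normal bundle of the graph of $p$. Up to conjugation, this bundle is a complex variety of degree $O(k^d)$, so its volume in a bounded region is $O(k^d)$. Critical points on the boundary sphere involve an unbounded part of the bundle. We divide that part into dyadic pieces and show that the Jacobian decays geometrically along them.

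\subsection{A detailed proof}

In this section $\langle\cdot,\cdot\rangle$ is the real Euclidean inner product, and $C$ denotes constants depending only on $a,\varepsilon,d,m$. We rescale so that $r=\delta=1$, and put $b=1+\varepsilon<a$.

By Cauchy's estimates on complex lines through the origin, the homogeneous part of $f$ of degree $j$ is bounded on $B_b$ by $\mu(f,a)(b/a)^j$. Hence there is a polynomial map $p$ of degree at most $k$, where $1\leq k\leq CL$, such that
$$|f-p|\leq\tfrac1{20}\quad\text{on }B_b.$$
For $(z,v)\in\C^d\times\C^m$ let $\nu=\nu(z,v)=Dp(z)^*v\in\C^d$, where $*$ denotes the adjoint. For an integer $j\geq0$, let $\gamma_j$ be the Riemannian metric on $\C^{d+m}$ induced by the embedding
$$G_j(z,v)=\big(z,\ p(z),\ v,\ 2^{-j}\nu(z,v)\big).$$
The differentials $dz$, $dp$, $dv$ and $2^{-j}d\nu$ have norm at most $1$ with respect to $\gamma_j$. Put
$$\Omega=\{(z,v):\ |z|\leq b,\ |p(z)|\leq2,\ |v|\leq1\},\qquad\Omega_j=\Omega\cap\{|\nu|\leq2^{j+1}\}.$$

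\begin{lem}\label{lem:volume}
For every $j\geq0$, the $\gamma_j$-volume of $\Omega_j$ is at most $Ck^d$.
\end{lem}

\begin{proof}
Conjugating the last two groups of coordinates of $G_j$ does not change the induced metric. It turns $G_j$ into the holomorphic polynomial map
$$(z,u)\mapsto\big(z,\ p(z),\ u,\ 2^{-j}Dp(z)^Tu\big),\qquad u=\bar v.$$
Each scalar component has degree at most $k$ in $z$ and at most $1$ in $u$. By the Cauchy--Binet formula, the induced volume form is the sum of the real Jacobians of the maps $\C^{d+m}\to\C^{d+m}$ obtained by selecting $d+m$ of these components.

By B\'ezout's theorem on $\C P^d\times\C P^m$, each point has at most $\binom{d+m}{m}k^d$ nondegenerate preimages under such a map. The image of $\Omega_j$ lies in a ball of radius $C$. The lemma follows from the area formula.
\end{proof}

Consider the parameters
$$c\in B_\varepsilon\subset\C^d,\qquad w\in B_{1/20}\subset\C^m,\qquad\xi\in B_{1/20}\subset\C^d,$$
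and the function
$$F(z)=|p(z)-w|^2+2\langle\xi,z-c\rangle,\qquad\tfrac12\nabla F(z)=\nu(z,p(z)-w)+\xi.$$
Let $N_0(w,\xi)$ be the number of points $z\in B_b$ with $|p(z)-w|\leq1$ and $\nabla F(z)=0$. Let $N_1(c,w,\xi)$ be the number of points $z\in\partial B_1(c)$ with $|p(z)-w|\leq1$ at which $\nabla F(z)$ is a nonzero real multiple of $z-c$. Both functions are semialgebraic, and hence measurable.

\begin{lem}\label{lem:Morse}
For all $c,w$ and almost every $\xi$, we have $\beta(f,B_1(c),1)\leq N_0+N_1$.
\end{lem}

\begin{proof}
Write $B=B_1(c)$. For almost every $\xi$, Sard's theorem shows that $F$ and $F|_{\partial B}$ are Morse functions. Also, for almost every $\xi$ the function $F$ has no critical points on $\partial B$, since the image of $\partial B$ under $\nabla|p-w|^2$ has measure zero. Fix such a $\xi$, and choose $t\in(0.46,0.5)$ which is a regular value of both $F|_B$ and $F|_{\partial B}$.

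On $B$, the inequality $|f|\leq1/2$ implies $F\leq0.6^2+0.1<t$. The inequality $F\leq t$ implies $|p-w|\leq\sqrt{0.6}<0.8$, and so $|f|<1$. Thus the map defining $\beta$ factors through $H_*(\{F\leq t\}\cap B)$. By the Morse inequalities for manifolds with boundary \cite{Braess}, the dimension of this space is at most the total number of critical points of $F|_B$ and $F|_{\partial B}$ in $\{F\leq t\}$. This number is at most $N_0+N_1$.
\end{proof}

\begin{prop}\label{prop:integrals}
We have $\int N_0\,dw\,d\xi\leq Ck^d$ and $\int N_1\,dc\,dw\,d\xi\leq Ck^d$.
\end{prop}

\begin{proof}
To a point $z$ counted by $N_0$ or $N_1$ we associate $(z,v)\in\Omega$, where $v=p(z)-w$.

If $z$ is counted by $N_0$, then $(z,v)\in\Omega_0$ and $(w,\xi)=(p(z)-v,-\nu(z,v))$. The differential of the map $(z,v)\mapsto(p-v,-\nu)$ has norm at most $2$ with respect to $\gamma_0$. The first estimate now follows from the area formula and Lemma \ref{lem:volume}.

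For the second estimate, fix $\xi$. On the set where $\nu+\xi\neq0$, put
$$\ell=|\nu+\xi|,\qquad n=\frac{\nu+\xi}{\ell},\qquad\Phi_\pm(z,v)=\big(z\pm n,\ p(z)-v\big).$$
If $z$ is counted by $N_1$, then $(c,w)=\Phi_\pm(z,v)$ for one of the two signs. By the area formula,
\begin{equation}\label{eq:area}
\int N_1\,dc\,dw\leq\sum_\pm\int_{\Omega\cap\{\ell>0\}}|\Phi_\pm^*(dc\,dw)|.
\end{equation}

We estimate the Jacobian of $\Phi_\pm$ with respect to $\gamma_j$ by Hadamard's inequality. At a given point, choose a real orthonormal basis of $\C^d\times\C^m$ which consists of $(n,0)$, of $2d-1$ vectors in $n^\perp\times\{0\}$, and of $2m$ vectors in $\{0\}\times\C^m$. The differential $dn$ is $\ell^{-1}$ times the orthogonal projection of $d\nu$ onto $n^\perp$. Moreover, $\langle\nu,dz\rangle=\langle v,dp\rangle$ by the definition of $\nu$. So the first component of $d\Phi_\pm$ is
$$\langle n,dz\pm dn\rangle=\langle n,dz\rangle=\frac{\langle v,dp\rangle+\langle\xi,dz\rangle}{\ell},$$
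and on $\Omega$ its norm is at most $\min\{1,2/\ell\}$. The next $2d-1$ components have norm at most $1+2^j/\ell$, and the last $2m$ have norm at most $2$. Therefore
\begin{equation}\label{eq:Jac}
|\Jac_{\gamma_j}\Phi_\pm|\leq4^m\min\{1,2/\ell\}\,(1+2^j/\ell)^{2d-1}.
\end{equation}

For $j\geq1$, the part of $\Omega$ where $2^{j-1}<\ell\leq2^j$ lies in $\Omega_j$, and there (\ref{eq:Jac}) is at most $C2^{-j}$. By Lemma \ref{lem:volume}, these parts together contribute at most $Ck^d$ to (\ref{eq:area}), for each $\xi$.

The part where $0<\ell\leq1$ lies in $\Omega_0$, and there (\ref{eq:Jac}) with $j=0$ is at most $C\ell^{1-2d}$. For fixed $(z,v)$, the integral of $|\nu+\xi|^{1-2d}$ over $\{\xi\in\C^d:|\nu+\xi|\leq1\}$ is a finite constant. So after integration in $\xi$, this part contributes at most $C\vol_{\gamma_0}(\Omega_0)\leq Ck^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Average}]
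By Lemma \ref{lem:Morse}, $\beta(f,B_1(c),1)$ is at most the average of $N_0+N_1$ over $w$ and $\xi$. This average is a measurable function of $c$. By Proposition \ref{prop:integrals}, its integral over $B_\varepsilon$ is at most $Ck^d\leq CL^d$.
\end{proof}

\section{Proof of Theorem \ref{Thm:Example}}

\subsection{Sketch of the proof}

The harmonic map
$$\tau=x+iy\mapsto(e^x\sin y,\ e^{-y}\sin x)$$
has about $s^2$ zeros in a disc of radius $s$, although its size there is only $e^{O(s)}$. A holomorphic function of this growth has $O(s)$ zeros. We use the boundary sphere to impose real equations of this kind on a complex variety.

By the inequality of arithmetic and geometric means, the hypersurface $z_1\cdots z_d=1$ meets $B_{\sqrt d}$ only at points where all $|z_j|=1$. A variety which is very close to this hypersurface can thus enter the ball only where all $\log|z_j|$ nearly vanish. We construct a $q$-dimensional variety with parameters $\tau_1,\ldots,\tau_q$, on which $2q$ such logarithms are small multiples of harmonic functions like the ones above. It enters the ball near about $s^{2q}$ separate values of $\tau$.

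The coordinates which carry $\tau$ must vary on a scale $e^{-Cs}$, since otherwise they would hide this oscillation. A polynomial of degree $O(s)$ in $\tau$ then has size $e^{O(s^2)}$, so that $L$ is of order $s^2$. At no further cost in $L$, a monomial covering makes $s^{2d-q}$ copies of the whole picture. This gives $s^{2d+q}$ components, which is of order $L^{d+q/2}$. Finally, we combine these examples at rapidly increasing scales into a single entire map.

\subsection{A detailed proof}

Let $s$ be a large integer and $\lambda=e^{-10s}$. The constants in the $O$-notation below depend only on $d$. For $\tau\in\C^q$ with $\tau_l=x_l+iy_l$, define functions $E_{q+1},\ldots,E_d$ by
\begin{align*}
E_{q+l}&=ie^{\tau_l}\quad(1\leq l\leq q), & E_{2q+l}&=ie^{i\tau_l}\quad(1\leq l<q),\\
E_j&=0\quad(3q\leq j<d), & E_d&=-e^{i\tau_q}.
\end{align*}
The real parts of the nonzero ones are
$$\re E_{q+l}=-e^{x_l}\sin y_l,\qquad\re E_{2q+l}=-e^{-y_l}\sin x_l,\qquad\re E_d=-e^{-y_q}\cos x_q.$$

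A \textit{box} is a closed cube in $\C^q\cong\R^{2q}$ of side $4$, with sides parallel to the axes, whose center has all $x_l,y_l\in\{2\pi,4\pi,\ldots,2\pi s\}$. There are $s^{2q}$ boxes, and they are pairwise disjoint. On each of them $|\tau_l|\leq10s$, so that $e^{x_l},e^{-y_l}\in[\lambda,\lambda^{-1}]$ and $|E_j|\leq\lambda^{-1}$. Since $\sin2>1/2$ and $\cos2<-1/3$, we have the following.
\begin{itemize}
\item[1)] At the center of a box, $\re E_j=0$ for $q<j<d$, and $\re E_d\leq-\lambda$.
\item[2)] At each boundary point of a box, either $|\re E_j|\geq\lambda/2$ for some $q<j<d$, or $\re E_d\geq\lambda/3$.
\end{itemize}

Consider the monomials
$$M_j=z_j^s\quad(j\leq q),\qquad M_j=z_j^{s^2}\quad(q<j<d),\qquad M_d=(z_1\cdots z_d)^{s^2}.$$
The map $M=(M_1,\ldots,M_d)$ is an unramified covering of $(\C\setminus\{0\})^d$ by itself. Its degree is the determinant of the matrix of exponents, which is $s^{2d-q}$. We define entire maps $\tau:\C^d\to\C^q$ and $\sigma=(\sigma_{q+1},\ldots,\sigma_d):\C^d\to\C^{d-q}$ by
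\begin{equation}\label{eq:coordinates}
\begin{aligned}
M_j&=1+\lambda^8\tau_j&&(j\leq q),\\
M_j&=1+\lambda^5E_j(\tau)+\lambda^{16}\sigma_j&&(q<j<d),\\
M_d&=1+\lambda^{14}E_d(\tau)+\lambda^{16}\sigma_d.
\end{aligned}
\end{equation}
The change of variables from $M$ to $(\tau,\sigma)$ is a biholomorphism of $\C^d$.

A \textit{cell} is a connected component of the set of $z$ for which $\tau$ lies in a box and $|\sigma|\leq1$. On this set $|M_j-1|<1/2$ for all $j$, and the covering is trivial over this polydisc. Hence there are exactly $s^{2d+q}$ cells. Near each of them, $(\tau,\sigma)$ are holomorphic coordinates in which the cell is the product of a box and the closed unit ball.

\begin{lem}\label{lem:cells}
For large $s$, all cells lie in $B_{2\sqrt d}$. A point $z$ of a cell satisfies $|z|^2<d$ if $\tau$ is the center of the box, and $|z|^2>d$ if $\tau$ is on the boundary of the box.
\end{lem}

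\begin{proof}
Let $h_j=\log|z_j|$ and $h=h_1+\ldots+h_d$. Since $\log|1+u|=\re u+O(|u|^2)$, equations (\ref{eq:coordinates}) show that on every cell
\begin{align*}
h_j&=O(\lambda^8)&&(j\leq q),\\
s^2h_j&=\lambda^5\re E_j+O(\lambda^8)&&(q<j<d),\\
s^2h&=\lambda^{14}\re E_d+O(\lambda^{16}).
\end{align*}
In particular $h=O(\lambda^{13})$, and all $h_j$, including $h_d$, are $O(\lambda^4)$. This proves the first claim. For $|t|\leq1/2$ we have $t^2\leq e^{2t}-1-2t\leq3t^2$, and so
\begin{equation}\label{eq:ball}
2h+\sum_{j=1}^dh_j^2\ \leq\ |z|^2-d\ \leq\ 2h+3\sum_{j=1}^dh_j^2.
\end{equation}

Suppose that $\tau$ is the center. By 1), $h_j=O(\lambda^8)$ for $j<d$, and hence also for $j=d$. Moreover, $h\leq-\lambda^{15}/(2s^2)$. By (\ref{eq:ball}),
$$|z|^2-d\leq-\lambda^{15}/s^2+O(\lambda^{16})<0.$$

Suppose that $\tau$ is on the boundary. In the first case of 2), we have $|h_j|\geq\lambda^6/(3s^2)$ for some $j$, and (\ref{eq:ball}) gives
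$$|z|^2-d\geq\lambda^{12}/(9s^4)-O(\lambda^{13})>0.$$
In the second case $h>0$, and (\ref{eq:ball}) again gives $|z|^2>d$.
\end{proof}

\begin{lem}\label{lem:count}
Let $s$ be large, and let $F:\C^d\to\C^{d-q}$ be a holomorphic map with $|F-\sigma|\leq1/4$ on all cells. Then $\zeta(F,\sqrt d,1/2)\geq s^{2d+q}$.
\end{lem}

\begin{proof}
Fix a cell, and let $\tau^0$ be the center of its box. The map $\sigma\mapsto\sigma-F(\tau^0,\sigma)$ sends the closed unit ball to itself. By Brouwer's theorem, $F$ has a zero in the cell with $\tau=\tau^0$. This zero lies in $B_{\sqrt d}$ by Lemma \ref{lem:cells}.

At each boundary point of the cell, either $\tau$ is on the boundary of the box or $|\sigma|=1$. In the first case the point is outside $B_{\sqrt d}$, and in the second case $|F|\geq3/4$. Hence the component of $\{|F|\leq1/2\}\cap B_{\sqrt d}$ containing our zero stays inside the cell. Different cells thus give different components.
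\end{proof}

The map $\sigma$ grows too fast for our purposes, so we approximate it.

\begin{lem}\label{lem:polynomial}
There is a constant $C_1=C_1(d)\geq2$ such that for all large $s$ there is a polynomial map $P:\C^d\to\C^{d-q}$ with $|P-\sigma|\leq\lambda$ on all cells and
$$\mu(P,t)\leq(C_1t)^{C_1s^2}\quad\text{for all }t\geq1.$$
\end{lem}

\begin{proof}
Solve (\ref{eq:coordinates}) for $\sigma$, and replace each $E_j$ by its Taylor polynomial in $\tau$ of degree $200s$. Let $P$ be the resulting polynomial map of $z$. For $|\tau_l|\leq10s$, the Taylor remainder is at most
$$\frac{(10s)^{200s}}{(200s)!}\leq\left(\frac{e}{20}\right)^{200s}\leq\lambda^{39}.$$
So $|P_j-\sigma_j|\leq\lambda^{-11}\lambda^{39}$ on the cells, which gives the first property.

On $B_t$ we have $|M_j|\leq t^{ds^2}$ and $|\tau_l|\leq2\lambda^{-8}t^s$. The Taylor polynomials are therefore bounded by $e\,(2e^{80s}t^s)^{200s}$, which gives the second property.
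\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Example}]
We choose large integers $s_1<s_2<\ldots$ inductively, and put $r_0=1$ and $r_k=s_k^{2/\alpha}$. Let $M^{(k)}$, $\sigma^{(k)}$ and $P^{(k)}$ be the maps $M_d$, $\sigma$ and $P$ constructed with $s=s_k$ and evaluated at $z/r_k$. The cells for $s=s_k$, dilated by the factor $r_k$, will be called the \textit{cells of stage} $k$. Define polynomial maps $F_k:\C^d\to\C^{d-q}$ by $F_0=0$ and
$$F_k=F_{k-1}+Q_k,\qquad Q_k=M^{(k)}\cdot\big(P^{(k)}-F_{k-1}\big).$$
Let $\eta\in(0,1)$ be given by $\eta^dC_1^{C_1}=1/2$. We claim that, with $C_2=C_2(d)$, every sufficiently large $s_k$ satisfies the following conditions.
\begin{itemize}
\item[(a)] $\mu(Q_k,tr_k)\leq(C_2t)^{C_2s_k^2}$ for all $t\geq1$.
\item[(b)] $\mu(Q_k,\eta r_k)\leq2^{-k-3}$ and $\eta r_k\geq2\sqrt d\,r_{k-1}$.
\item[(c)] $|F_k-\sigma^{(k)}|\leq1/8$ on the cells of stage $k$.
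\end{itemize}

Indeed, $F_{k-1}$ is a fixed polynomial map. So there is $A$, independent of $s_k$, such that $\mu(F_{k-1},tr_k)\leq(ts_k)^A$ for all $t\geq1$. For large $s_k$ this is at most $(C_1t)^{C_1s_k^2}$. Since $\mu(M^{(k)},tr_k)\leq t^{ds_k^2}$ for all $t>0$, Lemma \ref{lem:polynomial} gives (a). It also gives
$$\mu(Q_k,\eta r_k)\leq2\big(\eta^dC_1^{C_1}\big)^{s_k^2}=2^{1-s_k^2},$$
which yields (b) for large $s_k$. For (c), write
$$F_k-\sigma^{(k)}=\big(P^{(k)}-\sigma^{(k)}\big)+\big(1-M^{(k)}\big)\big(F_{k-1}-P^{(k)}\big).$$
On the cells of stage $k$, with $\lambda=e^{-10s_k}$, we have
$$|P^{(k)}-\sigma^{(k)}|\leq\lambda,\quad|1-M^{(k)}|\leq2\lambda^{13},\quad|P^{(k)}|\leq2,\quad|F_{k-1}|\leq(2\sqrt d\,s_k)^A.$$
Hence (c) holds for large $s_k$, and the induction is complete.

By (b), the series $F=\sum_kQ_k$ converges uniformly on compact sets. The cells of stage $k$ lie in $B_{\eta r_l}$ for all $l>k$. So (b) and (c) give $|F-\sigma^{(k)}|\leq1/4$ on these cells. Define
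$$f=(0,\ldots,0,2F):\C^d\to\C^d,\qquad R_k=\sqrt d\,r_k.$$
By Lemma \ref{lem:count}, applied to $F(r_kz)$,
$$\zeta(f,R_k,1)\geq s_k^{2d+q}=r_k^{\alpha(d+q/2)}.$$

It remains to estimate the growth of $F$ on $B_R$ for large $R$. The terms $Q_k$ with $\eta r_k\geq R$ contribute at most $1/8$ in total. Since $r_k\geq2^k$, there are $O(\log R)$ other terms. For each of them put $t=\max\{1,R/r_k\}$, so that $R\leq tr_k\leq R/\eta$. By (a),
$$\log\mu(Q_k,R)\leq C_2\,r_k^\alpha\log(C_2t)\leq C(tr_k)^\alpha\leq C(R/\eta)^\alpha,$$
where $C$ depends only on $d$ and $\alpha$. Thus $\log\mu(f,R)=O(R^\alpha)$, which finishes the proof.
\end{proof}

\begin{rem}
The uniform inequality $\zeta(f,r,\delta)\leq CL^d$ also fails if one counts only components containing nondegenerate zeros. To see this, take $f=(g_1,\ldots,g_q,2P)$, where
$$g_l=\kappa\prod_{1\leq u,v\leq s}\big(\tau_l-2\pi(u+iv)\big).$$
If $\kappa>0$ is small enough, then $\log\mu(f,a\sqrt d)=O(s^2)$ for a given $a$. The zeros of $P$ found in Lemma \ref{lem:count} are zeros of $f$, and they lie in distinct components of $\{|f|\leq1\}\cap B_{\sqrt d}$. They are nondegenerate, because $P-\sigma$ depends only on $\tau$ and each $g_l$ has simple roots as a polynomial in $\tau_l$.
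\end{rem}

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford and B. A. Taylor, \textit{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem{Braess} D. Braess, \textit{Morse-Theorie f\"ur berandete Mannigfaltigkeiten}, Math. Ann. 208 (1974), 133--148.

\bibitem{BPPPSS} L. Buhovsky, J. Payette, I. Polterovich, L. Polterovich, E. Shelukhin and V. Stojisavljevi\'c, \textit{Coarse nodal count and topological persistence}, arXiv:2206.06347.

\bibitem{BPPSS} L. Buhovsky, I. Polterovich, L. Polterovich, E. Shelukhin and V. Stojisavljevi\'c, \textit{Persistent transcendental B\'ezout theorems}, Forum Math. Sigma 12 (2024), arXiv:2307.02937.

\bibitem{Carlson} J. A. Carlson, \textit{A moving lemma for the transcendental Bezout problem}, Ann. of Math. 103 (1976), 305--330.

\bibitem{CL} S.-S. Chern and R. K. Lashof, \textit{On the total curvature of immersed manifolds II}, Michigan Math. J. 5 (1958), 5--12.

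\bibitem{CLN} S.-S. Chern, H. I. Levine and L. Nirenberg, \textit{Intrinsic norms on a complex manifold}, in Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 119--139.

\bibitem{ChL} C. J. Christopher and N. G. Lloyd, \textit{Polynomial systems: a lower bound for the Hilbert numbers}, Proc. Roy. Soc. London Ser. A 450 (1995), 219--224.

\bibitem{CS} M. Cornalba and B. Shiffman, \textit{A counterexample to the ``transcendental Bezout problem''}, Ann. of Math. 96 (1972), 402--406.

\bibitem{Demailly} J.-P. Demailly, \textit{Complex analytic and differential geometry}, online book, Institut Fourier, 2012.

\bibitem{Griffiths} P. A. Griffiths, \textit{On the Bezout problem for entire analytic sets}, Ann. of Math. 100 (1974), 533--552.

\bibitem{Gruman} L. Gruman, \textit{The area of analytic varieties in $\C^n$}, Math. Scand. 41 (1977), 365--397.

\bibitem{LT} B. Q. Li and B. A. Taylor, \textit{On the B\'ezout problem and area of interpolating varieties in $\C^n$}, Amer. J. Math. 118 (1996), 989--1010.

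\bibitem{Rash} A. Rashkovskii, \textit{Total masses of mixed Monge--Amp\`ere currents}, Michigan Math. J. 51 (2003), 169--185.

\bibitem{Rudin} W. Rudin, \textit{Function theory in the unit ball of $\C^n$}, Springer, 1980.

\bibitem{Sto} V. Stojisavljevi\'c, \textit{Harmonic functions with highly intersecting zero sets}, arXiv:2410.03975.

\bibitem{Stoll} W. Stoll, \textit{A Bezout estimate for complete intersections}, Ann. of Math. 96 (1972), 361--401.

\bibitem{Wil} A. S. Wilmshurst, \textit{The valence of harmonic polynomials}, Proc. Amer. Math. Soc. 126 (1998), 2077--2081.

\end{thebibliography}

\end{document}
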